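\documentclass{article}
\usepackage[a4paper, total={5.7in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{Invariant Fatou components need not be taut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a holomorphic endomorphism of $\PP^2$ with an invariant Fatou component that is not taut, which answers a question of Abate. More generally, the orbit space of an invariant Fatou component can be any interior component of a holomorphically convex compact subset of $\C^*\times\C$, provided it contains a loop of winding number one. The method is to regard the return maps along a heteroclinic cycle as a system of generators, whose order of composition is dictated by the digits of one eigenvalue.
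\end{abstract}

\tableofcontents

\section{Introduction}

Let $f$ be a holomorphic endomorphism of $\PP^k$ of degree at least two. Its \emph{Fatou set} is the largest open set on which the iterates form a normal family, and the complement is the \emph{Julia set}. A component $\Omega$ of the Fatou set is \emph{invariant} if $f(\Omega)=\Omega$. It is then \emph{recurrent} if some orbit accumulates at a point of $\Omega$. For $k=1$, invariant components are classified with the help of the hyperbolic metric and the Denjoy--Wolff theorem. In all dimensions Fatou components are Stein and Kobayashi hyperbolic (see Ueda \cite{Ueda}), and it is natural to ask how much more of the one-dimensional geometry survives.

The maps in this paper are \emph{regular} polynomial maps, that is, polynomial maps of $\C^k$ which extend holomorphically to $\PP^k$.

\subsection{Tautness.}

A complex manifold is \emph{taut} if every sequence of holomorphic discs in it has a subsequence that either converges locally uniformly to a disc in the manifold or is compactly divergent. Complete hyperbolic manifolds and bounded hyperconvex domains are taut \cite{Kob}. Abate \cite{Abate} developed an iteration theory on taut manifolds and asked whether Fatou components in projective space are taut. We refer to Peters and Zeager \cite{PZ}, who state the problem for invariant components in $\PP^2$.

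The known results are all affirmative. Weickert \cite{Wei} proved that attracting basins are taut, and Robertson \cite{Rob} treated components attracted to a taut subset of themselves. By Forn{\ae}ss and Sibony \cite{FS}, a recurrent component in $\PP^2$ is an attracting basin, the basin of a rotating curve, or a Siegel domain. Peters and Zeager \cite{PZ} showed that the first two types are complete hyperbolic, and that Siegel domains with an action of the $2$-torus are taut.

The general answer is negative. The following result is proved as Corollary \ref{cor:taut}.

\begin{thm}[Failure of tautness]\label{thm:A}
For every $k\ge2$ and every sufficiently large $d$, there is a regular polynomial map of $\C^k$ of degree $d$ with a bounded invariant Fatou component that is not taut. This component is therefore neither complete hyperbolic nor hyperconvex.
\end{thm}

Our components are non-recurrent. We do not settle the one recurrent case left open in \cite{PZ}, that of Siegel domains with only a circle action.

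\subsection{Orbit spaces.}

The grand orbits in a non-recurrent invariant component of a rational function are parametrised by $\C^*$, because the component is a parabolic basin. In dimension two, the study of non-recurrent components has concentrated on their limit sets; see \cite{Wei}, Lyubich and Peters \cite{LP}, and Boc Thaler, Forn{\ae}ss and Peters \cite{BFP}. Recently Du \cite{Du} found bounded invariant components whose boundary is not locally connected.

We show that the space of grand orbits can be prescribed with great freedom. The full statement is Theorem \ref{thm:main}.

\begin{thm}[Orbit spaces]\label{thm:B}
Let $K\subset\C^*\times\C$ be compact and holomorphically convex. Let $U$ be a component of the interior of $K$ containing a loop that winds once around $\{0\}\times\C$. Then some regular polynomial map of $\C^2$ has a bounded invariant Fatou component $\Omega$ with a holomorphic surjection $\Omega\to U$ whose fibres are exactly the traces on $\Omega$ of the grand orbits.
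\end{thm}

All sets $K$ lying in a given compact part of $\C^*\times\C$ are realised within one family of maps of fixed degree, depending on one real parameter. The degree is not explicit.

The closest earlier result on prescribed shapes is due to Boc Thaler \cite{BT}, who realised a large class of bounded domains with polynomially convex closure as \emph{wandering} domains of \emph{transcendental} automorphisms. There the map is built by infinitely many approximations. For polynomial maps, wandering domains were found by Astorg, Buff, Dujardin, Peters and Raissy \cite{ABDPR} and by Berger and Biebler \cite{BB}.

\subsection{Return maps.}

Our map preserves the four lines bounding a square. The vertices are saddles, joined in an attracting heteroclinic cycle, as in Bowen's example for flows (see Takens \cite{Tak}). We follow a piece of surface containing an arc from a point to its image. Its $k$-th turn around the cycle takes about $\kappa^k$ iterates, where $\kappa$ is a large integer. In logarithmic coordinates the return maps converge to a map of a cylinder, and we arrange this limit to be conjugate to a rotation.

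We then turn one eigenvalue through a small angle $2\pi\theta$. At the $k$-th return this adds a translation proportional to $\theta\kappa^{k+1}$ modulo $1$. Thus a zero digit of $\theta$ in base $\kappa$ lets the rotation run, and an isolated digit $\pm1$ inserts a certain map $S_\pm$. Any word in $S_\pm$ and the rotations can be executed in this way, as accurately as we wish. Such words approximate the flow of every holomorphic vector field. So we can keep the points of $K$ almost at rest while, infinitely often, pushing aside points just outside $K$.

Three ingredients are borrowed. Lemma \ref{lem:kam} is a version of the normal form with counterterm of Arnold and Moser \cite{Arn,Mos}. The passage from Lie brackets to approximation comes from Anders\'en--Lempert theory \cite{AL,For}. The idea of finding flows in the closure of a holomorphic pseudogroup appears in Nakai \cite{Nak} and in Loray and Rebelo \cite{LR}.

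\section{First steps: rotations of the cylinder}

We write points of $\C^2$ as $w=(z,I)$ and use the maximum norm. Put
\[
e=(1,0),\qquad \zeta=e^{2\pi iz},\qquad \Pi(z,I)=(\zeta,I)\in\C^*\times\C .
\]
All maps and vector fields on this space are holomorphic, and vector fields are identified with $\C^2$-valued functions. A map or a field is \emph{periodic} if it commutes with translation by $e$. A number $r\ge1$ is fixed from now on. For $n\ge 0$ and $L>0$, let
\[
W_n=\{|\im z|<r+n,\ |I|<r+n\},\qquad W_n(L)=W_n\cap\{|\re z|<L\}.
\]

For $\beta\in\C^2$, let $R_\beta(z,I)=(z+\beta_1,e^{2\pi i\beta_2}I)$. This is the time-one map of $\xi_\beta=\beta_1\partial_z+2\pi i\beta_2I\partial_I$. If $\beta\in\R^2$, we call $R_\beta$ a \emph{rotation}. Rotations are isometries of every $W_n$. We fix $\omega\in(0,1)\times(1/2,1)$ such that
\[
|e^{2\pi i\chi\cdot\omega}-1|\ge C^{-1}|\chi|^{-3}\qquad(\chi\in\Z^2\setminus\{0\})
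\]
for some $C$, and we write $R=R_\omega$. The multiples $n\omega$, $n\ge 1$, are dense modulo $\Z^2$.

A periodic field $Z$ on $W_n$ is the locally uniformly convergent sum of its \emph{modes}
\[
Z_\chi=\int_{[0,1]^2}e^{-2\pi i\chi\cdot\rho}\,R_\rho^*Z\,d\rho,\qquad \chi=(k,l)\in\Z^2 .
\]
A mode of \emph{weight} $(k,l)$ is a linear combination of $\zeta^kI^l\partial_z$ and $\zeta^kI^{l+1}\partial_I$ if $l\ge0$. It is a multiple of $\zeta^k\partial_I$ if $l=-1$, and is zero if $l\le-2$. Weights add under Lie brackets. The \emph{mean} $\langle Z\rangle\in\C^2$ is defined by $Z_{(0,0)}=\xi_{\langle Z\rangle}$.

\begin{lem}[Linearisation]\label{lem:kam}
Fix $n\ge0$. Let $F$ be a periodic map on $W_{n+1}$, and suppose that $\|F-R\|=\sup|F-R|$ is small enough. Then there are $\beta(F)\in\C^2$ and a periodic map $\Phi_F$ on $W_n$ such that
\[
F\circ\Phi_F=R_{\beta(F)}\circ\Phi_F\circ R,\qquad \|\Phi_F-\id\|_{C^1}=O(\|F-R\|),
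\]
\[
\beta(F)=\langle F\circ R^{-1}-\id\rangle+O(\|F-R\|^2).
\]
Both depend continuously on $F$, and holomorphically on parameters if $F$ does.
\end{lem}

\begin{proof}
We use Newton's method. For a periodic map $\Phi$ close to the identity in $C^1$ and a small field $\xi$ of weight zero, set
\[
E=F\circ\Phi\circ R^{-1}-(\id+\xi)\circ\Phi,\qquad A=(\id+D\xi)\,D\Phi .
\]
Replace $(\Phi,\xi)$ by $(\Phi+D\Phi\, Y,\ \xi+\xi')$. Since $D(F\circ\Phi\circ R^{-1})=A+DE$, the new error is
\[
E-\xi'\circ\Phi-A(Y-R_*Y)+DE\,R_*Y-D\xi'\,D\Phi\,Y+O(|Y|^2).
\]
The linear map $\xi'\mapsto(A^{-1}\,\xi'\circ\Phi)_{(0,0)}$ is close to the identity on fields of weight zero. Hence there is a unique such $\xi'=O(\|E\|)$ for which $Z=A^{-1}(E-\xi'\circ\Phi)$ has mean zero. Take
\[
Y=\sum_{\chi\ne0}\frac{Z_\chi}{1-e^{-2\pi i\chi\cdot\omega}},\qquad\text{so that}\quad Y-R_*Y=Z .
\]
If the index of the domain is lowered by $\sigma$, the modes decay like $e^{-\sigma|\chi|/C}$. Therefore $\|Y\|\le C\sigma^{-5}\|E\|$, and the new error is at most $C\sigma^{-10}\|E\|^2$.

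Start from $(\id,0)$ on $W_{n+1/2}$ and take $\sigma=2^{-j-1}$ at the $j$-th step, $j\ge1$. For $\|F-R\|$ small the errors decrease superexponentially. By Cauchy's estimates the scheme converges in $C^1(W_n)$ to a pair with $E=0$. The first step gives $\xi'=(F\circ R^{-1}-\id)_{(0,0)}$, and the later corrections add up to $O(\|F-R\|^2)$. Finally, $\id+\xi=R_\beta$ with $\beta=\langle\xi\rangle+O(|\xi|^2)$. Each step is holomorphic in $F$ and the convergence is uniform, which gives the last assertion.
\end{proof}

We always take $F$ so close to $R$ that $\|\Phi_F-\id\|_{C^1}<1/10$. Then $\Phi_F$ is injective and its image contains $W_{n-1/4}$.

\section{Words and flows}

\subsection{Generating fields.}

The following condition involves only five modes.

\begin{defi}
A periodic field $Z$ is \emph{generating} if its modes of weights $(0,-1)$, $(1,-1)$ and $(-1,-1)$ are nonzero, and the two fields
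\[
[\zeta^{-1}\partial_I,\,Z_{(1,3)}]\qquad\text{and}\qquad[\zeta\partial_I,\,Z_{(-1,3)}]
\]
of weight $(0,2)$ are linearly independent over $\C$.
\end{defi}

The condition is open. It is preserved if each of the five modes is multiplied by a nonzero number.

Consider a class $\mathcal A$ of periodic maps defined on open sets. We call it \emph{closed} if it contains the rotations, is stable under composition, and contains every periodic map that can be approximated by members of $\mathcal A$ uniformly on each compact subset of its domain. By the \emph{flow maps} of a field on $W_n$ we mean its time-$\tau$ maps, $\tau\in\R$. Each is defined at the points whose trajectory stays in $W_n$ up to time $\tau$.

\begin{lem}\label{lem:lie}
If a closed class contains the flow maps of one generating field on $W_n$, then it contains the flow maps of all periodic fields on $W_n$.
\end{lem}

\begin{proof}
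Let $\mathfrak g$ be the set of periodic fields whose flow maps belong to the class. The product formulas for the flows of a sum and of a bracket (see \cite[\S4.8]{For}) show that $\mathfrak g$ is a real Lie algebra. It is closed under locally uniform limits and invariant under rotations. Hence $\mathfrak h=\mathfrak g\cap i\mathfrak g$ is a closed complex subspace with $[\mathfrak g,\mathfrak h]\subset\mathfrak h$, and it contains the modes of its elements.

Let $Z\in\mathfrak g$ be generating. If $\chi=(\pm1,3)$, then $Z_{-\chi}=0$. So for every $\alpha\in\C$,
\[
\alpha Z_\chi=\int_{[0,1]^2}2\re(\alpha e^{-2\pi i\chi\cdot\rho})\,R^*_\rho Z\,d\rho\in\mathfrak g .
\]
Thus $Z_{(\pm1,3)}\in\mathfrak h$. If $Y\in\mathfrak h$ is a single mode, then each $[Z_\chi,Y]$ is a mode of $[Z,Y]$ and lies in $\mathfrak h$. So we may bracket the modes in $\mathfrak h$ with $\partial_I$ and $\zeta^{\pm1}\partial_I$.

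It follows that $\mathfrak h$ contains $I^2\partial_z$ and $I^3\partial_I$. Bracketing with $\partial_I$ lowers the powers of $I$. The identities
\[
[I^2\partial_I,I^l\partial_z]=lI^{l+1}\partial_z,\qquad [I^2\partial_I,I^l\partial_I]=(l-2)I^{l+1}\partial_I
\]
raise them. Hence $I^l\partial_z$ and $I^l\partial_I$ lie in $\mathfrak h$ for all $l\ge0$. Next,
\[
[\zeta^{\pm1}\partial_I,I^2\partial_I]=2\zeta^{\pm1}I\partial_I,\qquad[\zeta^k\partial_I,\zeta^{\pm1}I\partial_I]=\zeta^{k\pm1}\partial_I
\]
give all $\zeta^k\partial_I$. The remaining monomials are obtained from
\begin{align*}
[\zeta^k\partial_I,I^{l+1}\partial_I]&=(l+1)\zeta^kI^l\partial_I,\\
[\zeta^k\partial_I,I^{l+1}\partial_z]&=(l+1)\zeta^kI^l\partial_z-2\pi ik\,\zeta^kI^{l+1}\partial_I .
\end{align*}
Since $\mathfrak h$ is closed, it contains every periodic field.
\end{proof}

\subsection{Words.}

Let $X$ be a bounded periodic field on $W_8$ with flow $T_\tau$, and let $\kappa$ be an integer that is large compared with $\|X\|$. For $b=\pm1$, define on $W_7$
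\begin{equation}\label{eq:S}
S_b=\lim_{n\to\infty}\bigl(T_{b/\kappa}\circ R\bigr)\circ\bigl(T_{b/\kappa^2}\circ R\bigr)\circ\cdots\circ\bigl(T_{b/\kappa^n}\circ R\bigr)\circ R^{-n}.
\end{equation}
This is the infinite composition of the maps $R^{j-1}\circ T_{b/\kappa^j}\circ R^{1-j}=\id+O(\kappa^{-j})$, $j\geq 1$. The limit is therefore uniform and continuous in $X$, and
\begin{equation}\label{eq:Sapprox}
S_b=\id+b\kappa^{-1}X+O(\kappa^{-2}).
\end{equation}

A \emph{word} of $(X,\kappa)$ is a finite composition of rotations and the maps $S_{\pm1}$. It is \emph{defined at} $w$ if $w$ and all its successive images lie in $W_6$. Let $\mathcal A(X,\kappa)$ be the class of periodic maps which, on each compact subset of their domain, are uniform limits of words defined there. This class is closed.

Words do not involve $S_b^{-1}$. The main point in the next proof is to approximate this inverse.

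\begin{thm}[Control]\label{thm:control}
Let $X_*$ be a bounded generating field on $W_8$. There are $\delta_*>0$ and $\kappa_*$ such that, if $\|X-X_*\|<\delta_*$ and $\kappa\ge\kappa_*$, then $\mathcal A(X,\kappa)$ contains the flow maps of every periodic field on $W_1$.
\end{thm}

\begin{proof}
\emph{Step 1: the limiting class.} Let $\mathcal A_*$ consist of the periodic maps $g$ with the following property. For every compact set $L$ in the domain of $g$ and every $\varepsilon>0$, each pair $(X,\kappa)$ with $\|X-X_*\|$ small enough and $\kappa$ large enough has a word that is defined on $L$ and is $\varepsilon$-close to $g$ there.

This class is closed. By \eqref{eq:Sapprox} and Euler's method, the powers $S_{\pm1}^{\lfloor\tau\kappa\rfloor}$ approximate the flow maps of $X_*$ on $W_6$. By Lemma \ref{lem:lie}, $\mathcal A_*$ contains the flow maps of all periodic fields on $W_6$.

\step{Step 2: moving the counterterm.} Let $V_1=I\partial_z$, $V_2=\pi iI^2\partial_I$ and $\xi=\xi_{(0,1)}$. Let $g_j$ be the time-$\tau$ map of $Z_j=\partial_I+V_j$. We have $[Z_j,\xi]=2\pi i(\partial_I-V_j)$, which has mean zero, and $[Z_j,[Z_j,\xi]]=-4\pi i[\partial_I,V_j]$. Since $[\partial_I,V_1]=\xi_{(1,0)}$ and $[\partial_I,V_2]=\xi_{(0,1)}$, Taylor's formula gives
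\[
\im\langle g_1^*\xi\rangle=(-2\pi\tau^2,0)+O(\tau^3),\qquad \im\langle g_2^*\xi\rangle=(0,-2\pi\tau^2)+O(\tau^3).
\]
Fix $\tau$ so small that these two vectors are independent and that $g_j^{\pm1}$ move the points of $\overline{W_5}$ by less than $1/100$. For $y\in\R^2$, define on $W_4$
\[
F_y=\bigl(g_1^{-1}\circ R_{(0,y_1)}\circ g_1\bigr)\circ\bigl(g_2^{-1}\circ R_{(0,y_2)}\circ g_2\bigr)\circ R .
\]
By Lemma \ref{lem:kam} with $n=3$,
\[
\beta(F_y)=y_1\langle g_1^*\xi\rangle+y_2\langle g_2^*\xi\rangle+O(|y|^2).
\]
So $y\mapsto\im\beta(F_y)\in\R^2$ has nonzero winding number about the origin on the boundary of a small disc $\Delta$ centred at $0$. We take $\Delta$ so small that the lemma applies to all maps near the $F_y$, $y\in\overline\Delta$.

\step{Step 3: the inverse.} Write $S=S_1$. In $F_y\circ S$, replace each of $g_1^{\pm1},g_2^{\pm1}$ by a word approximating it on $\overline{W_5}$. This gives words $\widetilde F_y$ defined on $W_4$ and continuous in $y$. By Step 1 and \eqref{eq:Sapprox}, they can be taken uniformly as close to $F_y$ as we wish, once $\delta_*$ is small and $\kappa_*$ is large. The winding number persists, so $\beta=\beta(\widetilde F_y)$ is real for some $y\in\Delta$.

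Then $F=R_{-\beta}\circ\widetilde F_y$ is a word of the form $F'\circ S$, where $F'$ is a word. Moreover $F\circ\Phi=\Phi\circ R$ on $W_3$, with $\Phi=\Phi_{\widetilde F_y}$. Hence all iterates of $F$ are defined on $\Phi(W_3)$. Choose $n\to\infty$ with $n\omega\to0$ modulo $\Z^2$. Up to translations by multiples of $e$, which are rotations, the words $F^n$ tend to the identity on $\Phi(W_3)$. So the words $F^{n-1}\circ F'$ tend to $S^{-1}$ on $S(\Phi(W_3))\supset W_2$. Thus $S^{-1}|_{W_2}\in\mathcal A(X,\kappa)$.

\step{Step 4: conclusion.} The flow maps of $S^*\xi_\omega$ on $W_1$ are restrictions of the maps $S^{-1}\circ R_{\tau\omega}\circ S$, so they lie in $\mathcal A(X,\kappa)$. So do those of $\xi_\omega$, and hence those of
\[
\kappa(S^*\xi_\omega-\xi_\omega)=[X,\xi_\omega]+O(\kappa^{-1}).
\]
The mode of weight $\chi$ of $[X,\xi_\omega]$ is $-2\pi i(\chi\cdot\omega)X_\chi$. Therefore this field is generating if $\delta_*$ is small and $\kappa_*$ is large. Now apply Lemma \ref{lem:lie}.
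\end{proof}

A compact set $K\subset\C^*\times\C$ is \emph{holomorphically convex} if for each point $q\notin K$ there is a Laurent polynomial $h\in\C[\zeta,\zeta^{-1},I]$ with $|h(q)|>\max_K|h|$. We write $\widetilde K=\Pi^{-1}(K)$.

\begin{cor}[Test words]\label{cor:test}
Let $K$ be holomorphically convex with $\widetilde K\subset W_0$, and let $w\in\partial\widetilde K$. There are points $\hat w$ arbitrarily close to $w$ for which some $\delta>0$ has the following property. For every $\varepsilon>0$, every pair $(X,\kappa)$ as in Theorem \ref{thm:control} has a word $\mathbf g$, defined at $\hat w$ and on the closed $\delta$-neighbourhood of $\widetilde K$, such that
\[
|\mathbf g-\id|<\varepsilon\ \text{ on that neighbourhood},\qquad|\mathbf g(\hat w)-\hat w|>1/3 .
\]
\end{cor}

\begin{proof}
Take $\hat w\notin\widetilde K$ near $w$. Choose a Laurent polynomial $h$, viewed as a function of $(z,I)$, with $|h(\hat w)|>4\sup_{\widetilde K}|h|$. Moving $\hat w$ slightly and rescaling $h$, we may assume that $h(\hat w)=1$ is a regular value. Choose a small $\delta$ such that $|h|\le1/2$ on the $2\delta$-neighbourhood of $\widetilde K$.

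The field $Z=h_I\partial_z-h_z\partial_I$ is tangent to the smooth curve $\{h=1\}$ and has no zero on it. Let $B\subset W_1$ be the bidisc of radius $1/2$ about $\hat w$. The component of $\{h=1\}\cap B$ through $\hat w$ is not relatively compact in $B$. Hence finitely many arcs of real trajectories of $Z$ and $iZ$ lead, inside $B$, from $\hat w$ to a point at distance more than $2/5$.

The flows of $h^nZ$ and $ih^nZ$ move $\hat w$ along the same arcs in the same times. As $n\to\infty$, these fields tend uniformly to zero on the $2\delta$-neighbourhood of $\widetilde K$. For large $n$, approximate the composition of their flow maps by a word, using Theorem \ref{thm:control}.
\end{proof}

\section{Heteroclinic cycles}

This section constructs the polynomial family. The outcome is the following theorem, which is all that is used later.

\begin{thm}[Return maps]\label{thm:return}
There is a bounded generating field $X_*$ on $W_8$ with the following property. Given $\delta_*>0$ and $\kappa_*$, there are integers $\kappa\ge\kappa_*$ and $d_0$ such that, for each $d\ge d_0$, one can find positive numbers $\theta_*,\varepsilon_*,k_*$, positive integers $N_k$, and, for every real $\theta$ with $|\theta|\le\theta_*$:
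\begin{itemize}
\item a regular polynomial map $f=f_\theta$ of $\C^2$ of degree $d$;
\item a periodic field $X_\theta$ on $W_8$, with flow $T_\tau$, which is continuous in $\theta$ and satisfies $\|X_\theta-X_*\|<\delta_*$;
\item injective holomorphic charts $\Lambda_k:W_8(2k^2)\to\C^2$, $k\ge k_*$, with images in a fixed bounded set.
\end{itemize}
They satisfy the following for $k\ge k_*$ and $w\in W_7(k^2)$, with constants independent of $\theta$.
\begin{itemize}
\item[$(a)$] $f(\Lambda_k(w))=\Lambda_k(w+e+O(2^{-k}))$.
\item[$(b)$] Suppose that $\theta\kappa^{k+1}\equiv\vartheta\pmod 1$ with $|\vartheta|\le2/\kappa$. Then $f^{N_k}\circ\Lambda_k=\Lambda_{k+1}\circ F_k$, where $F_k$ is injective and holomorphic on $W_7(k^2)$ and
\[
F_k=T_\vartheta\circ R+O(2^{-k}).
\]
\item[$(c)$] Under the hypothesis of $(b)$, if $|f^n(q)-f^n(\Lambda_k(w))|<\varepsilon_*$ for all $n\ge0$, then $f^{N_k}(q)=\Lambda_{k+1}(w')$ for some $w'$ with $|w'-F_k(w)|<1/10$.
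\end{itemize}
\end{thm}

We first compute the passage along one side of the cycle. We then choose a model for the four passages and approximate it by polynomials.

\subsection{Transitions.}\label{sec:trans}

The index $\nu$ runs over $\Z/4\Z$. Define affine coordinates on $\C^2$ by
\[
(x_0,y_0)=(x,y),\qquad (x_{\nu+1},y_{\nu+1})=(y_\nu,1-x_\nu).
\]
Let $P_\nu$ be the origin of the $\nu$-th system and $L_\nu=\{y_\nu=0\}$. The $P_\nu$ are the vertices of the unit square. The line $L_\nu$ joins $P_\nu$, where $x_\nu=0$, to $P_{\nu+1}$, where $x_\nu=1$.

We consider polynomial maps preserving each $L_\nu$. In the $\nu$-th system they read
\[
f(x,y)=\bigl(g_\nu(x)+O(y),\ \mu_\nu(x)\,y+O(y^2)\bigr).
\]
We require $P_\nu$ to be a saddle, with eigenvalue $e^{\ell_\nu}$ along $L_\nu$ and $e^{-\ell'_\nu}$ along $L_{\nu-1}$, where $\re\ell_\nu>0$ and $\re\ell'_\nu>0$. Thus
\begin{equation}\label{eq:corner}
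\begin{gathered}
g_\nu(0)=0,\quad g_\nu(1)=1,\quad g_\nu'(0)=e^{\ell_\nu},\quad g_\nu'(1)=e^{-\ell'_{\nu+1}},\\
\mu_\nu(0)=e^{-\ell'_\nu},\quad\mu_\nu(1)=e^{\ell_{\nu+1}} .
\end{gathered}
\end{equation}
The logarithms $\ell_\nu,\ell_\nu'$ are part of the data. Put $c_\nu=\ell'_\nu/\ell_{\nu+1}$.

Let $\mathsf u_\nu$ and $\mathsf v_\nu$ be Koenigs coordinates of $g_\nu$ at $0$ and at $1$, with $\mathsf u_\nu'(0)=\alpha_\nu\neq0$ and $\mathsf v_\nu'(1)=-\alpha'_\nu\neq0$. Near $0$ and near $1$ respectively, define
\[
\mathsf n^-_\nu(x)=\prod_{n\ge1}\frac{\mu_\nu(g_\nu^{-n}(x))}{\mu_\nu(0)},\qquad \mathsf n^+_\nu(x)=\prod_{n\ge0}\frac{\mu_\nu(g_\nu^{n}(x))}{\mu_\nu(1)},
\]
using the inverse branch that fixes $0$. Near $P_\nu$ we use the coordinates
\[
u=\mathsf u_\nu(x_\nu)\,\mathsf n^+_{\nu-1}(1-y_\nu),\qquad v=\mathsf v_{\nu-1}(1-y_\nu)/\mathsf n^-_\nu(x_\nu).
\]
The functional equations show that $(u\circ f)/u$ and $(v\circ f)/v$ are constant on both axes. Hence
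\begin{equation}\label{eq:saddle}
f(u,v)=\bigl(e^{\ell_\nu}u\,(1+O(uv)),\ e^{-\ell'_\nu}v\,(1+O(uv))\bigr).
\end{equation}

Fix a small bidisc $|u|,|v|<\varrho$ on which $|u|$ is expanded and $|v|$ is contracted by a factor $e^{\sigma}>1$. Along an orbit segment of length $N$ in the bidisc, $|uv|\le\varrho^2e^{-\sigma N}$. Consequently:
\begin{quote}
$(\mathrm L)$ Each coordinate of such a segment agrees with that of the linear orbit through any of its points, up to a factor $1+O(\varrho^2Ne^{-\sigma N})$.
\end{quote}
For small $\varrho$ this factor is always close to $1$. By induction, an orbit stays in the bidisc as long as the linear orbit stays in the bidisc of half the size.

Let $x(s)=\mathsf u_\nu^{-1}(e^{\ell_\nu s})$ for $s$ in a closed horizontal strip and $\re s\ll0$. Extend it to the whole strip by $x(s+1)=g_\nu(x(s))$, and extend $\mathsf n^\pm_\nu$ and $\mathsf v_\nu$ along it by their functional equations. Suppose that $x(s)\to1$ as $\re s\to+\infty$, and that we can write
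\begin{equation}\label{eq:Bphi}
\begin{aligned}
\mathsf v_\nu(x(s))&=\exp\bigl(-\ell'_{\nu+1}B_\nu(s)\bigr),\\
\frac{\alpha_{\nu+1}}{\alpha'_{\nu-1}}\,(\mathsf n^-_\nu\mathsf n^+_\nu)(x(s))&=\exp\bigl((\ell'_\nu+\ell_{\nu+1})s+\ell_{\nu+1}\varphi_\nu(s)\bigr),
\end{aligned}
\end{equation}
where $B_\nu(s)-s$ and $\varphi_\nu(s)$ are holomorphic and $1$-periodic. We then call
\[
H_\nu(s,t)=\bigl(s+c_\nu(s-t)+\varphi_\nu(s),\ B_\nu(s)\bigr)
\]
the \emph{transition} along $L_\nu$. For a large even integer $m$, let $\Lambda_{\nu,m}(s,t)$ be the point near $P_\nu$ with
\[
u=e^{\ell_\nu(s-m/2)},\qquad v=e^{-\ell'_\nu(t+m/2)} .
\]

\begin{lem}\label{lem:pass}
Let $m,m'$ be large even integers with $m/C\le m'\le Cm$. Suppose that
\[
c_\nu m\equiv m'-\tau \pmod{(2\pi i/\ell_{\nu+1})\Z},\qquad|\tau|\le C .
\]
For $s$ in the strip, $|s-t|\le C$ and $|\re s|\le\sqrt m$, we have
\[
f^{(m+m')/2}\circ\Lambda_{\nu,m}(s,t)=\Lambda_{\nu+1,m'}\bigl(H_\nu(s,t)+(\tau,0)+O(e^{-\sigma'm})\bigr),
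\]
where $\sigma'>0$ and the error term is holomorphic.
\end{lem}

\begin{proof}
Let $n_1=\lfloor\re s\rfloor$ and $(s_0,t_0)=(s-n_1,t-n_1)$. Fix a large integer $n_0$. All the equalities below hold up to factors $1+O(e^{-\sigma'm})$.

By $(\mathrm L)$, after $m/2-n_0-n_1$ iterates the point is at
\[
u=e^{\ell_\nu(s_0-n_0)},\qquad v=e^{-\ell'_\nu(t_0+m-n_0)} .
\]
The next $2n_0$ iterates follow the line $L_\nu$. They multiply the exponentially small coordinate $y_\nu$ by the successive values of $\mu_\nu$. On $L_\nu$ we have $v/y_\nu=\alpha'_{\nu-1}/\mathsf n^-_\nu$ near $P_\nu$, and $u/y_\nu=\alpha_{\nu+1}\mathsf n^+_\nu$ near $P_{\nu+1}$. So we arrive near $P_{\nu+1}$ at the point $(u',v')$ with
\[
u'=v\,e^{n_0(\ell_{\nu+1}-\ell'_\nu)}\,\frac{\alpha_{\nu+1}}{\alpha'_{\nu-1}}(\mathsf n^-_\nu\mathsf n^+_\nu)(x(s_0)),\qquad v'=e^{-n_0\ell'_{\nu+1}}\,\mathsf v_\nu(x(s_0)).
\]
Put $(s_1,t_1)=H_\nu(s_0,t_0)$. By \eqref{eq:Bphi},
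\[
u'=e^{\ell_{\nu+1}(s_1-c_\nu m+n_0)}=e^{\ell_{\nu+1}(s_1+\tau-m'+n_0)},\qquad v'=e^{-\ell'_{\nu+1}(t_1+n_0)} .
\]
Apply $(\mathrm L)$ to the last $m'/2-n_0+n_1$ iterates, and use that $H_\nu$ commutes with translation by $(1,1)$. The error term consists of logarithms of holomorphic factors close to $1$.
\end{proof}

\subsection{The model.}\label{sec:model}

The model depends on an integer $M\ge1$, a small number $\epsilon$, and a parameter $p=(a,c)\in\C^2$ near $p_*=(\omega_1,c_*)$, where $c_*=e^{2\pi i\omega_2}$. Note that $\im c_*<0$. Its transitions are given by
\[
(c_0,c_1,c_2,c_3)=(1/M,\ Mc,\ 1,\ 1),
\]
by $\varphi_\nu=0$ and $B_\nu(s)=s$ for $\nu=0,1,2$, and by
\[
\varphi_3(s)=a+\epsilon\,e^{2\pi i(s+a)},\qquad B_3(s)=s+a+\epsilon\,e^{-2\pi i(s+a)} .
\]
Let $G^\epsilon_p=H_3\circ H_2\circ H_1\circ H_0$. We identify the $(s,t)$-space with the $(z,I)$-space by
\[
I=s-t,\qquad z=s+\gamma I,\qquad\gamma=\frac{3c_*+1/M}{1-c_*} .
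\]
Translation by $(1,1)$ becomes translation by $e$. Also $t=z-(1+\gamma)I$ and $\partial_s=(1+\gamma)\partial_z+\partial_I$. Since $c_*\notin\R$, we have $1+\gamma\ne0$.

For $\epsilon=0$, the four transitions take $I$ successively to $I/M$, $cI$, $cI$, $cI$. Their composition takes $s$ to $s+(3c+1/M)I+a$. Hence $G^0_{p_*}=R$, and
\begin{equation}\label{eq:mean}
\langle G^0_p\circ R^{-1}-\id\rangle=\Bigl(a-\omega_1,\ \frac{c/c_*-1}{2\pi i}\Bigr).
\end{equation}
The formulas also give a number $r_1$, independent of $M$, with the following property when $p=p_*$ and $\epsilon=0$: the points of $W_{11}$ and their four successive images satisfy $|\im s|,|\im t|<r_1-1$. We now fix $M$ with
\begin{equation}\label{eq:M}
M\,|\im c_*|>2r_1+8 .
\end{equation}

We apply Lemma \ref{lem:kam} with $n=9$. By \eqref{eq:mean}, $p\mapsto\beta(G^0_p)$ has a nondegenerate zero at $p_*$. For small $\epsilon$ it continues to a nondegenerate zero $p_\epsilon$ of $p\mapsto\beta(G^\epsilon_p)$. Let $\Phi_\epsilon$ be the corresponding conjugacy, so that $G^\epsilon_{p_\epsilon}\circ\Phi_\epsilon=\Phi_\epsilon\circ R$.

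\begin{lem}\label{lem:gen}
For small $\epsilon\ne0$, the field $\Phi_\epsilon^*\partial_s$ is generating.
\end{lem}

\begin{proof}
We have $G^\epsilon_p=(\id+\epsilon V)\circ G^0_p$, where
\[
V=V^++V^-,\qquad V^+=e^{2\pi it}\partial_s,\qquad V^-=e^{-2\pi it}\partial_t .
\]
The modes of $V^\pm$ have weights $(\pm1,l)$. Hence $\langle V\rangle=0$ and $p_\epsilon=p_*+O(\epsilon^2)$.

The field $V$ satisfies the conditions of the definition that concern the weights $(\pm1,l)$. Indeed, $V_{(\pm1,-1)}=\pm\zeta^{\pm1}\partial_I$. The mode $V_{(1,3)}$ has zero divergence and a nonzero $\partial_z$-component. The mode $V_{(-1,3)}$ has nonzero divergence, because $\operatorname{div}V^-=-2\pi ie^{-2\pi it}$. Bracketing with $\zeta^k\partial_I$ applies the operator $\zeta^k\partial_I$ both to the $\partial_z$-component and to the divergence. So of the two brackets in the definition, the first is nonzero and divergence free, and the second has nonzero divergence.

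Write $\Phi_\epsilon=\id+\epsilon Y+O(\epsilon^2)$. The conjugacy equation gives $Y-R_*Y=V$. Thus $Y_\chi=q_\chi V_\chi$ for $\chi\ne0$, where $q_\chi=(1-e^{-2\pi i\chi\cdot\omega})^{-1}$. Moreover,
\[
\Phi_\epsilon^*\partial_s=\partial_s-\epsilon[\partial_s,Y]+O(\epsilon^2).
\]
The identity $[\partial_s,V]=0$ reads $2\pi ik(1+\gamma)V_{(k,l)}+[\partial_I,V_{(k,l+1)}]=0$. Therefore, for $k=\pm1$,
\[
[\partial_s,Y]_{(k,l)}=2\pi ik(1+\gamma)\,\bigl(q_{(k,l)}-q_{(k,l+1)}\bigr)\,V_{(k,l)} .
\]
The coefficient is nonzero since $\omega_2\notin\Z$. So, after division by $\epsilon$, the four relevant modes of $\Phi_\epsilon^*\partial_s$ tend to nonzero multiples of those of $V$. Its mode of weight $(0,-1)$ is $\partial_I+O(\epsilon)$.
\end{proof}

We fix such an $\epsilon$, small enough that \eqref{eq:M} and the defining property of $r_1$ still hold for $p$ near $p_\epsilon$. We also require $|\epsilon|$ to be so small that $\re B_3'>0$ and $|\im(B_3(s)-s)|<1$ on the strip $|\im s|\le r_1+2$. Set
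\[
X_*=\Phi_\epsilon^*(2\pi iM\,\partial_s).
\]
Nothing so far depends on $\kappa$.

\subsection{Polynomial realisation.}

Let $\kappa\ge\kappa_*$ be a large multiple of $2M$. For a small parameter $\theta$ we prescribe the following exponents.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.9}
\begin{array}{c|cccc}
\nu&0&1&2&3\\ \hline
\ell_\nu&\dfrac1M&\dfrac1M&\dfrac{2\pi i}{M(\kappa-c)}&\dfrac1M\\
\ell'_\nu&\dfrac1{M^2}&\dfrac{2\pi ic}{\kappa-c}&\dfrac1M&\dfrac1M-2\pi i\theta
\end{array}
\end{equation}
All real parts are positive, because $\im c<0$ and $\ell_1'=M\kappa\ell_2-2\pi i$. For $\theta=0$ the ratios $c_\nu$ are those of the model, and in general $c_3=1-2\pi iM\theta$.

For $\theta=0$, each of the eight exponents $\ell$ satisfies $|\im(2\pi i/\ell)|>2r_1+6$, by \eqref{eq:M}. Hence $s\mapsto e^{\ell s}$ is injective on the strip $|\im s|\le r_1+3$.

\begin{lem}\label{lem:real}
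There is a closed bidisc $\mathcal P$ centred at $p_\epsilon$ with the following property. Given $\eta>0$, for all sufficiently large $d$ there are regular polynomial maps $f_{p,\theta}$ of degree $d$, holomorphic in $(p,\theta)$ near $\mathcal P\times\{0\}$, with the exponents \eqref{eq:table}. Their transitions are defined for $|\im s|\le r_1$ and are holomorphic in $(p,\theta)$. For $\theta=0$, their functions $B_\nu,\varphi_\nu$ are $\eta$-close to those of the model.
\end{lem}

\begin{proof}
In Steps 1 and 2 we take $\theta=0$.

\step{Step 1: the maps $g_\nu$.} Let $\Sigma=\{|\im s|<r_1+2\}$. Attach to $\Sigma$ two small discs $D^-$ and $D^+$, centred at the origin, by means of the injective maps
\[
\mathsf u=e^{\ell_\nu s},\qquad \mathsf v=e^{-\ell'_{\nu+1}B_\nu(s)} .
\]
The graphs of the gluing maps are closed, so we obtain a Hausdorff, non-compact Riemann surface. The two overlaps are disjoint. Each is connected: it is convex, except for $D^+$ when $\nu=3$, and in that case $\ell'_0$ is real and $\re B_3'>0$. Hence the surface is simply connected, and it has a global coordinate $x$ with values in $\C$.

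The formulas $s\mapsto s+1$, $\mathsf u\mapsto e^{\ell_\nu}\mathsf u$ and $\mathsf v\mapsto e^{-\ell'_{\nu+1}}\mathsf v$ define a holomorphic map $g_\nu$ near the compact set
\[
\Gamma=\{|\im s|\le r_1+1\}\cup\{\text{the two centres}\}.
\]

The coordinate $x$ can be taken holomorphic in $p$. Indeed, the same gluing with $p$ variable produces a complex manifold, fibred over a neighbourhood of $p_\epsilon$. Its fibre over $p_\epsilon$ is a closed Stein submanifold. By Siu's theorem \cite{Siu}, every Stein subvariety has a Stein neighbourhood, so $x$ extends holomorphically to a neighbourhood of this fibre. Then $(x,p)$ is a coordinate system near any compact part of the fibre. After an affine change of $x$, the two centres are at $x=0$ and $x=1$ for all $p$.

We obtain simply connected domains $\mathcal D_1\Subset\mathcal D_0\subset\C$ and an open bidisc $\mathcal P'$ centred at $p_\epsilon$. For $p\in\mathcal P'$, the domain $\mathcal D_0$ is identified with a part of the fibre, $\Gamma\subset\mathcal D_1$, and $g_\nu(\mathcal D_1)\subset\mathcal D_0$. The functions $\mathsf u,\mathsf v$ are Koenigs coordinates of $g_\nu$. They define the numbers $\alpha_\nu,\alpha'_\nu$, which are holomorphic in $p$ and are kept fixed in the rest of the proof. The first equation of \eqref{eq:Bphi} holds by construction.

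\step{Step 2: the multipliers $\mu_\nu$.} The Stein manifold $\mathcal D_0\times\mathcal P'$ is covered by its parts lying in $D^-\cup\Sigma$ and in $\Sigma\cup D^+$. They overlap in the part lying in $\Sigma$. Solving a Cousin problem, we write on the overlap
\[
(\ell'_\nu+\ell_{\nu+1})s+\ell_{\nu+1}\varphi_\nu(s)-\log(\alpha_{\nu+1}/\alpha'_{\nu-1})=\lambda^-+\lambda^+,
\]
with $\lambda^-$ and $\lambda^+$ holomorphic on the respective parts. Transferring an affine function of $x$ from one to the other, we may assume that $\lambda^-(0)=\lambda^+(1)=0$.

The left-hand side increases by $\ell'_\nu+\ell_{\nu+1}$ under $g_\nu$. So the two expressions
\[
\mu_\nu=\exp(-\ell'_\nu+\lambda^-\circ g_\nu-\lambda^-),\qquad\mu_\nu=\exp(\ell_{\nu+1}+\lambda^+-\lambda^+\circ g_\nu)
\]
agree on the overlap, and define a function without zeros on $\mathcal D_1\times\mathcal P'$. It satisfies \eqref{eq:corner}. The products telescope to $\mathsf n^\pm_\nu=\exp\lambda^\pm$, which gives the second equation of \eqref{eq:Bphi}.

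\step{Step 3: approximation.} Fix a closed bidisc $\mathcal P\subset\mathcal P'$ centred at $p_\epsilon$. By Runge's theorem, $g_\nu$ and $\mu_\nu$ are locally uniform limits on $\mathcal D_1\times\mathcal P'$ of polynomials in $(x,p)$. Add to these polynomials the interpolating polynomials in $x$, of degrees at most $3$ and $1$, that enforce \eqref{eq:corner} for the exponents \eqref{eq:table}. The corrections are holomorphic in $(p,\theta)$, and they are small when $\theta$ is small.

Koenigs coordinates and the products $\mathsf n^\pm_\nu$ depend continuously on the maps, and holomorphically on parameters. The rectangle $0\le\re s\le1$, $|\im s|\le r_1+1/2$ passes from a small neighbourhood of $0$ to one of $1$ in boundedly many iterates. So the left-hand sides of \eqref{eq:Bphi} are close to those of the model on this rectangle. Taking logarithms defines $B_\nu$ and $\varphi_\nu$, close to those of the model. By the functional equations, $B_\nu(s)-s$ and $\varphi_\nu(s)$ have period $1$ up to elements of fixed discrete groups. These elements vanish by closeness to the model.

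\step{Step 4: the map of $\C^2$.} We look for $f$ in the form
\[
f(x,y)=\bigl(x+x(1-x)A_1(x,y),\ y+y(1-y)A_2(x,y)\bigr).
\]
The polynomials $g_\nu,\mu_\nu$ prescribe $A_1$ and $A_2$ on the four lines. For example, $A_1(x,0)=(g_0(x)-x)/(x(1-x))$ and $A_1(0,y)=\mu_3(1-y)-1$. By \eqref{eq:corner} the prescriptions agree at the vertices. They are therefore met by polynomials $A_1,A_2$ that depend linearly on them.

Finally, let $d\geq4$ exceed the degree of this map, and add to it
\[
\eta'\bigl(x^{d-2}(1-x)^2,\ y^{d-2}(1-y)^2\bigr)
\]
with $\eta'\ne0$ very small. This preserves \eqref{eq:corner} and the $\mu_\nu$, and changes the $g_\nu$ arbitrarily little on $\mathcal D_1$. The part of top degree is now $\eta'(x^d,y^d)$, so the map is regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:return}]
Let $G_{p,\theta}$ be the composition of the four transitions of $f_{p,\theta}$. If $\eta$ is small, then $G_{p,0}$ is close to $G_p^\epsilon$ on $W_{10}$ for $p\in\mathcal P$. So $p\mapsto\beta(G_{p,0})$ has a nondegenerate zero close to $p_\epsilon$. By the implicit function theorem it continues to a zero $p(\theta)$ of $\beta(G_{p,\theta})$, for $|\theta|\le\theta_*$.

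Let $G=G_{p(\theta),\theta}$ and $\Phi=\Phi_G$, so that $G\circ\Phi=\Phi\circ R$ on $W_9$. Put
\[
f_\theta=f_{p(\theta),\theta},\qquad X_\theta=\Phi^*(2\pi iM\,\partial_s),\qquad\Lambda_k=\Lambda_{0,\kappa^k}\circ\Phi .
\]
For $\eta$ and $\theta_*$ small we have $\|X_\theta-X_*\|<\delta_*$. The charts are injective because $\ell_0,\ell_0'$ are real and $r_1<\pi M$. All estimates of \S\ref{sec:trans} are uniform in $\theta$. On the image of $\Lambda_k$, the product $uv$ is exponentially small in $\kappa^k$, so $(a)$ follows from \eqref{eq:saddle}.

For $(b)$, apply Lemma \ref{lem:pass} four times. The values of $m$ at $P_0,P_1,P_2,P_3,P_0$ are
\[
\kappa^k,\quad\kappa^k/M,\quad\kappa^{k+1},\quad\kappa^{k+1},\quad\kappa^{k+1}.
\]
For $\nu=0$ and $\nu=2$ we have $c_\nu m=m'$. For $\nu=1$,
\[
c_1m=c\kappa^k=\kappa^{k+1}-\frac{\kappa^k}{M}\cdot\frac{2\pi i}{\ell_2}\equiv m' .
\]
For $\nu=3$,
\[
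c_3m=\kappa^{k+1}-2\pi iM\theta\kappa^{k+1}\equiv m'-2\pi iM\vartheta\pmod{2\pi iM\Z}.
\]
So the full return, which takes a number $N_k$ of iterates depending only on $k$, is $G+(2\pi iM\vartheta,0)+O(2^{-k})$ in the coordinates $(s,t)$. Conjugating by $\Phi$ gives $F_k=T_\vartheta\circ R+O(2^{-k})$. This estimate holds on $W_{7.5}(k^2+1)$. For $\kappa$ and $k$ large, $DF_k$ is therefore close to the isometry $DR$ on the convex set $W_7(k^2)$, and $F_k$ is injective there.

For $(c)$, consider the passage of the orbit of $\Lambda_k(w)$ by $P_0$ that contains the time $N_k$. It has a segment in the half-size bidisc which extends at least $\kappa^k$ iterates on each side of this time. The segment can be chosen so that $|v|$ at its first point and $|u|$ at its last point are bounded below by a fixed positive constant.

If $\varepsilon_*$ is small, the orbit of $q$ stays in the bidisc during the same times. The two values of $v$ at the first time have ratio $1+O(\varepsilon_*)$, and so do the two values of $u$ at the last time. By $(\mathrm L)$, both ratios at time $N_k$ are $1+O(\varepsilon_*)+O(2^{-k})$. Taking logarithms proves $(c)$, for $\varepsilon_*$ small and $k_*$ large.
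\end{proof}

\section{Invariant components}

We take $X_*$ from Theorem \ref{thm:return} and $\delta_*,\kappa_*$ from Theorem \ref{thm:control}. Theorem \ref{thm:return} then provides $\kappa$, $d_0$ and, for each $d\ge d_0$, a family $f_\theta$. These depend on $r$, but not on the set $K$ below.

\subsection{Prescribing the orbit space.}

Let $K$ and $U$ be as in Theorem \ref{thm:B}. The hypothesis on the loop says exactly that $\widetilde U=\Pi^{-1}(U)$ is connected. Thus $\widetilde U$ is a component of the interior of $\widetilde K$.

\begin{thm}\label{thm:main}
Suppose that $\widetilde K\subset W_0$ and $d\ge d_0$. Then there is $\theta$ such that $f=f_\theta$ has a bounded invariant Fatou component $\Omega$ with the following properties.
\begin{itemize}
\item[$(a)$] There is a holomorphic surjection $\Xi:\Omega\to\widetilde U$ with $\Xi\circ f=\Xi+e$. Moreover, $\Xi(q)=\Xi(q')$ if and only if $f^n(q)=f^n(q')$ for some $n\geq 0$.
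\item[$(b)$] For every bounded connected open set $U'\subset\widetilde U$, there is a continuous injection $E:\overline{U'}\to\C^2$, holomorphic on $U'$, which maps $U'$ into $\Omega$ and $\overline{U'}\cap\partial\widetilde K$ into the Julia set.
\end{itemize}
\end{thm}

By $(a)$, the component $\Omega$ is non-recurrent, and the fibres of $\Pi\circ\Xi$ are the traces of the grand orbits. Since $r$ is arbitrary, Theorem \ref{thm:B} follows.

We shall choose $\theta$ in the form
\[
\theta=\sum_{k\ge k_1}b_k\kappa^{-k-2},\qquad b_k\in\{0,1,-1\},
\]
with $k_1$ so large that every such number satisfies $|\theta|\le\theta_*$. Then Theorem \ref{thm:return}\,$(b)$ applies for all $k\ge k_1$, with
\begin{equation}\label{eq:digits}
\vartheta=\vartheta_k=b_k\kappa^{-1}+b_{k+1}\kappa^{-2}+\cdots .
\end{equation}

Consider a word
\[
\mathbf g=R_{\rho_{n+1}}\circ S_{\beta_n}\circ R_{\rho_n}\circ\cdots\circ S_{\beta_1}\circ R_{\rho_1},\qquad\beta_l=\pm1 .
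\]
An \emph{$N$-spelling} of $\mathbf g$ is a string of digits made of $n+1$ consecutive blocks. The $l$-th block has length $m_l\ge N$, with $m_l\omega$ within $1/N$ of $\rho_l+\Z^2$. For $l\le n$ it consists of zeros followed by the single digit $\beta_l$. The last block consists of zeros only. Each $m_l$ can be chosen arbitrarily large, independently of the others.

\begin{lem}[Reading a word]\label{lem:read}
Let $\mathbf g$ be a word of $(X_{\theta'},\kappa)$ defined on a compact set $L$, and let $\varepsilon>0$. There is $N$ with the following property. Suppose that $|\theta-\theta'|<1/N$, and that the digits $b_k,\dots,b_{k'-1}$ of $\theta$ form an $N$-spelling of $\mathbf g$, with $k\ge N$, followed by at least $N$ zeros. Then there is an integer $h$ with $|h|\le3(k'-k)$ such that
\[
|F_{k'-1}\circ\cdots\circ F_k-\mathbf g-he|<\varepsilon\quad\text{on } L+h'e,
\]
for every integer $h'$ with $|h'|\le3k$. For $k\le i\le k'$, the point reached at time $i$ lies in $W_{6.5}(i^2/2)$.
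\end{lem}

\begin{proof}
Consider a block of length $m$ that ends with the digit $b\in\{0,\pm1\}$. By \eqref{eq:digits}, the numbers $\vartheta_i$ along the block are $b\kappa^{-m},\dots,b\kappa^{-1}$, up to errors of total size $O(\kappa^{-N})$. The errors $O(2^{-i})$ of Theorem \ref{thm:return}\,$(b)$ have total size $O(2^{-N})$.

The map $R$ is an isometry, $T_\vartheta$ is $(1+O(|\vartheta|))$-Lipschitz, and $\sum|\vartheta_i|=O(1/\kappa)$ along the block. So errors are amplified by a bounded factor, whatever the length $m$. By \eqref{eq:S}, the composition along the block is
\[
S_b\circ R^m+O(2^{-N}),
\]
where $S_0=\id$ and $S_{\pm1}$ belong to $X_\theta$. Inside the block, the points stay within $O(1/\kappa)$ of rotated images of the starting point.

As $N\to\infty$, the maps $S_{\pm1}$ of $X_\theta$ tend to those of $X_{\theta'}$, and $R^{m_l}$ tends to $R_{\rho_l}$ up to a translation by a multiple of $e$. The number of blocks is fixed, so the estimate follows. Each $F_i$ moves $z$ by less than $2$. For large $N$ this gives the bound on $h$, and also $|\re z|\le3i+O(1)<i^2/2$ at time $i$. In particular, all the compositions are defined.
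\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\widetilde K_j=\widetilde K\cap\{|\re z|\le j\}$.

\step{Step 1: the parameter.} Choose points $w_j\in\partial\widetilde K\cap\widetilde K_j$, $j\ge1$, so that every point of a countable dense subset of $\partial\widetilde K$ occurs infinitely often. Let $\delta_0=1/4$. Corollary \ref{cor:test} gives, successively, points $\hat w_j$ and radii $\delta_j$ with
\[
|\hat w_j-w_j|<\delta_{j-1}/4,\qquad\delta_j\le\delta_{j-1}/2 .
\]
Let $\varepsilon_j=4^{-j}\delta_j/100$. Let $\mathcal V_j$ be the set of points with $|\re z|\le j+1$ and distance at most $\delta_j$ from $\widetilde K$.

The digits of $\theta$ will be a concatenation of spellings of words $\mathbf g_j$, the $j$-th of which occupies the positions $k_j\le k<k_{j+1}$. Suppose that the first $j-1$ spellings have been chosen, except for the length of the final block of zeros. They determine a number $\theta_j$, obtained by setting all later digits equal to zero. (Thus $\theta_1=0$.)

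Let $\mathbf g_j$ be a test word of $(X_{\theta_j},\kappa)$ for $\hat w_j$ and $\delta_j$, with accuracy $\varepsilon_j/2$. Let $N^{(j)}$ be given by Lemma \ref{lem:read} for this word, the set $\mathcal V_j\cup\{\hat w_j\}$, and the accuracy $\varepsilon_j/2$.

Now fix the length of the pending block of zeros; for $j=1$, fix $k_1$. We do this so that the preceding string is an $N^{(j-1)}$-spelling, $k_j\ge N^{(j)}$, and the error in Theorem \ref{thm:return}\,$(a)$ at $k=k_j$ is less than $\varepsilon_j$. Then write an $N^{(j)}$-spelling of $\mathbf g_j$ that begins with at least $N^{(j-1)}$ zeros, leaving the length of its last block pending. This completes the induction.

The resulting $\theta$ satisfies $|\theta-\theta_j|\le\kappa^{-k_j}<1/N^{(j)}$, so Lemma \ref{lem:read} applies to every spelling. Let $h_j$ be the sum of the integers $h$ given by the lemma for the first $j-1$ spellings. Then $|h_j|\le3k_j$. Define
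\[
n_j=\sum_{k_1\le k<k_j}N_k,\qquad\Theta_j(w)=\Lambda_{k_j}(w+h_je),
\]
\[
\Psi_j(w)=F_{k_{j+1}-1}\circ\cdots\circ F_{k_j}(w+h_je)-h_{j+1}e .
\]
On $\mathcal V_j\cup\{\hat w_j\}$ we have $f^{n_{j+1}-n_j}\circ\Theta_j=\Theta_{j+1}\circ\Psi_j$, and
\begin{equation}\label{eq:stage}
|\Psi_j-\id|<\varepsilon_j\ \text{ on }\mathcal V_j,\qquad|\Psi_j(\hat w_j)-\hat w_j|>1/4 .
\end{equation}

\step{Step 2: embedding $\widetilde K$.} Let $w\in\widetilde K_j$ and $i\ge j$. By Cauchy's estimates, $\|D\Psi_i-\id\|\le4^{-i}/50$ on the ball $B(w,\delta_i/2)$. Hence $\Psi_i$ is injective there and has an inverse branch
\[
\Psi_i^{-1}:B(w,\delta_i/4)\to B(w,\delta_i/2).
\]
This branch moves points by less than $\varepsilon_i$. Since $\delta_{i+1}\le\delta_i/2$, these branches can be composed, and every such composition is $2$-Lipschitz. Therefore
\[
\psi_j(w)=\lim_{i\to\infty}\Psi_j^{-1}\circ\cdots\circ\Psi_i^{-1}(w)
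\]
exists uniformly on $\widetilde K_j$. It satisfies $|\psi_j(w)-w|\le2\varepsilon_j$ and $\Psi_j\circ\psi_j=\psi_{j+1}$.

The sequence $(\psi_i(w))_{i\ge j}$ is the only orbit of the maps $\Psi_i$ that stays in the balls $B(w,\delta_i/2)$, again by the Lipschitz bound. It converges to $w$, so $\psi_j$ is injective. Thus $E_j=\Theta_j\circ\psi_j$ is a continuous injection of $\widetilde K_j$ into $\C^2$, holomorphic in the interior. We have
\begin{equation}\label{eq:equiv}
f^{n_{j+1}-n_j}\circ E_j=E_{j+1},\qquad f(E_j(w))=E_j(w+e),
\end{equation}
where the second identity holds whenever $w,w+e\in\widetilde K_j$. To prove it, note that by Theorem \ref{thm:return}\,$(a)$,
\[
f(E_i(w))=\Theta_i(w_i'),\qquad|w_i'-(w+e)|\le3\varepsilon_i\qquad(i\ge j).
\]
Since $\Theta_{i+1}$ is injective, $\Psi_i(w_i')=w'_{i+1}$. By uniqueness, $w_j'=\psi_j(w+e)$.

\step{Step 3: Fatou and Julia points.} The orbit of a point of $E_j(\widetilde K_j)$ returns infinitely often to a bounded set. Since $f$ is regular, this orbit lies in the compact set of points with bounded orbit. By Montel's theorem, $E_j$ maps the interior of $\widetilde K_j$ into the Fatou set.

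We claim that $E_j(w)$ belongs to the Julia set if $w\in\partial\widetilde K\cap\widetilde K_j$. The Julia set is closed and completely invariant, and we are free to increase $j$. So it suffices to treat the case where $w=w_i$ for infinitely many $i$. For such $i>j$, put
\[
q_i=\Theta_j\circ\Psi_j^{-1}\circ\cdots\circ\Psi_{i-1}^{-1}(\hat w_i).
\]
Since $|\hat w_i-\psi_i(w)|\to0$, we have $q_i\to E_j(w)$. After $n_{i+1}-n_j$ iterates, the points $q_i$ and $E_j(w)$ have the coordinates $\Psi_i(\hat w_i)$ and $\psi_{i+1}(w)$ in the injective chart $\Theta_{i+1}$. By \eqref{eq:stage}, these differ by more than $1/5$ for large $i$. By Theorem \ref{thm:return}\,$(c)$ with $k=k_{i+1}-1$, the two orbits are at distance at least $\varepsilon_*$ at some time. The orbit of $E_j(w)$ is bounded, so the iterates are not equicontinuous at this point. This proves the claim.

\step{Step 4: the map $\Xi$.} Let $\mathcal Y$ be the set of points $q$ such that $f^{n_j}(q)=E_j(w)$ for some $j$ and some $w\in\widetilde U\cap\widetilde K_j$. By \eqref{eq:equiv} the same relation then holds for all larger $j$. So $w$ is determined by $q$, and we set $\Xi(q)=w$.

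The set $\mathcal Y$ is open and is contained in the Fatou set. The map $\Xi$ is holomorphic, since locally $\Xi=E_j^{-1}\circ f^{n_j}$. By \eqref{eq:equiv}, $f(\mathcal Y)\subset\mathcal Y$ and $\Xi\circ f=\Xi+e$. Two points of $\mathcal Y$ have the same image under $\Xi$ exactly when some iterate identifies them.

We show that $\mathcal Y$ is closed in the Fatou set. Let $q$ be a Fatou point which is the limit of points $q_l\in\mathcal Y$. Its orbit is bounded, so we may assume that the orbits of all the $q_l$ remain $\varepsilon_*$-close to that of $q_1$.

From some time $k_{j_0}$ on, the orbit of $q_1$ passes through the charts $\Lambda_k$, with coordinates in $W_{6.5}(k^2/2)$. By Theorem \ref{thm:return}\,$(c)$, for $k>k_{j_0}$ the orbit of every $q_l$ passes through $\Lambda_k$ as well, with coordinate within $1/10$ of that of $q_1$. These coordinates lie in $W_7(k^2)$, and successive ones are related by $F_k$. Taking $k=k_i$ and $i\to\infty$ gives $|\Xi(q_l)-\Xi(q_1)|\le1/10$.

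Fix $j>j_0$ so that all the $\Xi(q_l)$ lie in $\widetilde K_j$. For each $l$, the identity $f^{n_i}(q_l)=E_i(\Xi(q_l))$ holds for large $i$. Since the maps $F_k$ are injective, it holds for $i=j$. Passing to a subsequence, we get $f^{n_j}(q)=E_j(w)$ with $w$ in the closure of $\widetilde U$. By Step 3, $w\notin\partial\widetilde K$. Hence $w\in\widetilde U$ and $q\in\mathcal Y$. So $\mathcal Y$ is a union of Fatou components, and they are bounded.

\step{Step 5: the invariant component.} Fix a bounded connected open set $U_0\subset\widetilde U$ containing two points $w$ and $w+e$. For large $j$, the set $E_j(U_0)$ is connected and lies in the Fatou set. By \eqref{eq:equiv} it meets its image under $f$, so it lies in an invariant Fatou component $\Omega$. By \eqref{eq:equiv} again, $\Omega$ does not depend on $j$.

Any bounded connected open set $U'\subset\widetilde U$ is contained, together with $U_0$, in a larger set of the same kind. Hence $E_j(U')\subset\Omega$ for large $j$. With Step 3, this proves $(b)$.

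For $w'\in U'$ and large $i$, \eqref{eq:equiv} gives
\[
f^{n_i}(E_j(w'))=f^{n_j}(E_i(w'))=E_i(w'+n_je).
\]
So $E_j(w')\in\mathcal Y$ and $\Xi(E_j(w'))=w'+n_je$. By Step 4, $\Omega\subset\mathcal Y$. Since $f(\Omega)=\Omega$, the set $\Xi(\Omega)$ is invariant under translation by $\pm e$, and thus contains $w'$. As $w'$ is an arbitrary point of $\widetilde U$, this proves $(a)$.
\end{proof}

\subsection{A component that is not taut.}

It remains to choose $K$. We adapt the classical example of a Hartogs domain defined by a discontinuous subharmonic function.

\begin{cor}\label{cor:taut}
For every $k\ge2$ and every sufficiently large $d$, some regular polynomial map of $\C^k$ of degree $d$ has a bounded invariant Fatou component that is not taut.
\end{cor}

\begin{proof}
Let $t_n=2^{-n}$, and consider the subharmonic function
\[
\phi(I)=\frac16\sum_{n\ge1}2^{-n}\log\frac{|I-t_n|}{2} .
\]
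It is negative on the closed unit disc, and $\phi(t_n)=-\infty$. For $x>0$ we have $\phi(-x)\ge\phi(0)=-\frac12\log2$. Choose open discs $\Delta_n$ centred at $t_n$, of radius less than $t_n/2$, with $\phi\le-\log2$ on $\overline{\Delta_n}$. Let
\[
K_0=\{|\zeta|\le1,\ |I|\le1\}\ \cup\ \Bigl\{|\zeta|\le2,\ I\in\{0\}\cup\bigcup_n\overline{\Delta_n}\Bigr\}.
\]
Let $\widehat K_0$ be its polynomial hull, and put $K=\widehat K_0\cap\{|\zeta|\ge1/2\}$. This set is compact and holomorphically convex in $\C^*\times\C$.

For $\sigma>0$, the function $\log|\zeta|+\phi(I)+\sigma\log|I|$ is plurisubharmonic on $\C^2$ and nonpositive on $K_0$. It is therefore nonpositive on $\widehat K_0$ \cite[Theorem 4.3.4]{Hor}. Letting $\sigma\to0$, we get $\log|\zeta|+\phi(I)\le0$ at the points of $K$ with $I\ne0$. Since $3/2>\sqrt2$, no point $(3/2,-x)$ with $x>0$ lies in $K$. Thus $(3/2,0)\in\partial K$.

The connected open set
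\[
U_1=\{1/2<|\zeta|<1,\ |I|<1\}\ \cup\ \bigcup_n\{1/2<|\zeta|<2,\ I\in\Delta_n\}
\]
lies in a component $U$ of the interior of $K$, and it contains a loop of winding number one. Apply Theorem \ref{thm:main} with $r=2$ and with the connected set $U'=\Pi^{-1}(U_1)\cap\{|\re z|<1\}$.

The rectangle $Q=\{|\re z|<1,\ 1/2<|e^{2\pi iz}|<2\}$ is conformally a disc. The holomorphic maps
\[
Q\to\Omega,\qquad z\mapsto E(z,t_n),
\]
converge uniformly to $z\mapsto E(z,0)$. At a point where $e^{2\pi iz}=3/4$ the limit lies in $\Omega$, so no subsequence is compactly divergent. At a point where $e^{2\pi iz}=3/2$ the limit lies in the Julia set, so no subsequence converges to a map into $\Omega$. Hence $\Omega$ is not taut.

For $k>2$, take the product of $f$ with the maps $x_j\mapsto x_j^d$, $3\le j\le k$. The product of $\Omega$ with the unit polydisc is an invariant Fatou component, and the same discs show that it is not taut.
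\end{proof}

\appendix

\section{List of symbols}

\begin{enumerate}
\item[$a.$] $w=(z,I)$ is a point of the phase space, $e=(1,0)$, and $\Pi$ is the quotient map to $\C^*\times\C$. The domains $W_n$ and $W_n(L)$ are defined in \S2.
\item[$b.$] $R_\beta$ is the time-one map of $\xi_\beta$, and $R=R_\omega$. The modes and the mean of a field are $Z_\chi$ and $\langle Z\rangle$. The counterterm and the conjugacy of Lemma \ref{lem:kam} are $\beta(F)$ and $\Phi_F$.
\item[$c.$] $T_\tau$ is the flow of $X$, the maps $S_{\pm1}$ are given by \eqref{eq:S}, and $\mathcal A(X,\kappa)$ is the class of limits of words (\S3.2).
\item[$d.$] $P_\nu$ and $L_\nu$ are the saddles and the invariant lines, $\ell_\nu$ and $\ell'_\nu$ are the exponents, and $H_\nu$ are the transitions (\S\ref{sec:trans}).
\item[$e.$] $\Lambda_k$, $N_k$ and $F_k$ are the chart, the return time and the return map of the $k$-th turn (Theorem \ref{thm:return}).
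\item[$f.$] $\Theta_j$ and $\Psi_j$ are the chart and the return map of the $j$-th word, $E_j$ embeds $\widetilde K_j$, and $\Xi$ maps $\Omega$ onto $\widetilde U$ (\S5.1).
\end{enumerate}

\end{document}
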